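# Gaussian process priors and the admissibility of quasi-Bayes moment estimation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The quasi-Bayes estimator is the posterior mean obtained when the continuous-updating GMM criterion replaces the likelihood. It is a limit of Bayes estimators under degenerate Gaussian priors that impose the moment restrictions, and this has been used to recommend it under weak identification. Whether it is admissible has remained open. We settle the question in the limit experiment of the linear instrumental variables model, with a scalar coefficient in a compact interval, any nonsingular covariance matrix and no bound on identification strength. For every positive Lipschitz prior density, the quasi-Bayes estimator is admissible under squared error loss if and only if there are at most seven instruments. With eight or more, an admissible estimator has strictly smaller risk at every parameter value, and we determine the best polynomial order of the improvement.

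## 1 Introduction

Consider a parameter $\theta$ defined by $k$ moment restrictions (MRs). A widely used way to estimate it is to exponentiate the continuous-updating GMM criterion $Q_\theta$, combine it with a prior density $\mu$, and report

$$
\delta=\frac{\int \theta\, e^{-Q_\theta/2}\mu(\theta)\,d\theta}{\int e^{-Q_\theta/2}\mu(\theta)\,d\theta}. \tag{1.1}
$$

Florens and Simoni (2016) gave (1.1) a Bayesian foundation. Given $\theta$, they put on the nuisance parameter a Gaussian prior that is degenerate in the directions fixed by the MRs. The nuisance parameter can then be integrated out in closed form, and (1.1) appears as this prior becomes diffuse. This paper uses their construction to study a question that they do not consider: can the risk of $\delta$ be lowered uniformly?

A limit of Bayes rules need not be admissible, and the standard theory of normal means does not decide the matter. There are two difficulties. First, the mean of the data lies in a union of subspaces, one for each $\theta$, and the estimand is the label of the subspace. Second, an improvement must hold at once for irrelevant instruments and for arbitrarily strong ones, where $\delta$ is already first-order efficient at interior values of $\theta$.

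We work with MRs that are affine in a scalar $\theta$, the leading case being the linear instrumental variables (IV) model with $k$ instruments. Under weak identification, the scaled sample moments converge to $\xi_0-\theta\xi_1$, where

$$
\begin{pmatrix}\xi_0\\ \xi_1\end{pmatrix}\sim\mathcal N\left(\begin{pmatrix}\theta\gamma\\ \gamma\end{pmatrix},\Omega\right),\qquad \theta\in\Theta,\quad \gamma\in\mathbb R^k. \tag{1.2}
$$

Here $\gamma$ is the first-stage coefficient and $\Omega$ is known. This is the limit experiment of Andrews and Mikusheva (2022). It is exact if the reduced-form errors are Gaussian with known covariance. We allow any nonsingular $\Omega$, so heteroskedasticity and dependence are covered.

For a compact interval $\Theta$ and a positive Lipschitz $\mu$, we prove three facts.

(I) If $k\le 7$, then $\delta$ is admissible.

(II) If $k\ge 8$, then for every $a>7$ some admissible estimator improves on the risk of $\delta$ by at least $c(1+|\gamma|)^{-a}$ at every $(\theta,\gamma)$, with $c>0$.

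(III) No such improvement is possible with $a<7$.

The degenerate Gaussian priors are used in two ways. Their mixtures approximate $\delta$ at a rate that we can compute, which gives (I) and (III). Moreover, every prior that is degenerate on the MRs has a marginal density satisfying a first-order differential system. We use this system, at a complex zero of the quasi-likelihood integral, to show that when $k\geq 8$ no prior approximates $\delta$ well enough. This gives (II).

**Related literature.** The estimator (1.1) goes back to Kim (2002) and Chernozhukov and Hong (2003), who studied it under strong identification. The work closest to ours is by Andrews and Mikusheva. In their 2022 paper they obtain quasi-Bayes rules as diffuse limits of Bayes rules in the weak GMM limit experiment, and recommend them. In their 2024 paper they show that, when identification strength is bounded, admissible estimators are Lipschitz in the moments, so GMM is inadmissible. They discuss quasi-Bayes as an alternative and explicitly make no claim that it is admissible. Their necessary condition relies on the bound, which excludes the diffuse prior behind (1.1). Andrews and Mikusheva (2026) remove the bound for two-stage least squares, which they dominate by modifying it near a zero first stage, where it is singular. That argument does not apply to $\delta$, which is bounded, analytic and generalized Bayes. Chamberlain (2007) studies the IV model by invariance and minimax arguments. To our knowledge, neither (I) nor (II) was known.

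Critical dimensions for generalized Bayes rules are familiar from Brown (1971) for a normal mean, Berger (1976a,b) for one coordinate of a location vector, and Berger, Berliner and Zaman (1982) for the control problem. Our general strategy is theirs: Blyth's (1951) method on one side, and on the other the principle of Stein (1955) that an admissible rule must be nearly Bayes. The estimates needed for (1.2) are different, and so is the critical dimension.

Section 2 describes the model and the priors. Section 3 states the main results. Section 4 presents the bounds on Bayes regret from which they follow. Section 5 concludes. All proofs are in the appendices.

## 2 The Gaussian process approach in the limit experiment

We maintain the following assumption.

**Assumption 2.1.** *(i) $\Omega$ is positive definite; (ii) $\Theta=[0,1]$; (iii) $\mu$ is a strictly positive Lipschitz density on $\Theta$.*

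Any compact interval reduces to $[0,1]$ by an affine change of $\theta$ and a linear change of $(\xi_0,\xi_1)$. Part (iii) covers the uniform prior. It also allows a smooth positive factor, such as a power of the determinant of the variance of the moments, to be absorbed in $\mu$.

Let $X=\Omega^{-1/2}(\xi_0^T,\xi_1^T)^T$ and define

$$
A_\theta=(I_k,\,-\theta I_k)\,\Omega^{1/2}=A_0+\theta\dot A,\qquad B_\theta=\Omega^{-1/2}(\theta I_k,\,I_k)^T=B_0+\theta\dot B .
$$

Then $X\sim\mathcal N(f,I_{2k})$ with $f=B_\theta\gamma$, and

$$
A_tB_\theta=(\theta-t)I_k,\qquad \dot AB_\theta=-I_k. \tag{2.1}
$$

The MRs say that $f$ lies in $V_\theta:=\ker A_\theta=\operatorname{range}B_\theta$. Let $P_\theta$ be the orthogonal projection on $V_\theta$. The continuous-updating criterion is

$$
Q_\theta(X)=(A_\theta X)^T(A_\theta A_\theta^T)^{-1}(A_\theta X)=X^T(I-P_\theta)X,
$$

and $\delta=n/m$, where

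$$
m(X)=\int_0^1e^{-Q_\theta(X)/2}\mu(\theta)\,d\theta,\qquad n(X)=\int_0^1\theta\,e^{-Q_\theta(X)/2}\mu(\theta)\,d\theta .
$$

The risk of an estimator $d$ is $r(d;\theta,\gamma)=\mathbf E(d(X)-\theta)^2$. An estimator is admissible if no other has risk at most as large everywhere and smaller somewhere.

We write $\langle x\rangle=(1+|x|^2)^{1/2}$. The letters $c,C$ denote positive constants that may change from line to line. They may depend on $k,\Omega,\mu$ and the exponent $a$, but never on $X$, $(\theta,\gamma)$ or the measure $\Lambda$ below.

### 2.1 Prior distribution

For a nonzero measure $\Lambda$ on $\Theta\times\mathbb R^k$, put

$$
m_\Lambda(X)=\int e^{-|X-f|^2/2}\,d\Lambda,\qquad n_\Lambda(X)=\int\theta\,e^{-|X-f|^2/2}\,d\Lambda,\qquad \delta_\Lambda=n_\Lambda/m_\Lambda .
$$

For $\varepsilon\in(0,1)$, let $\Lambda_\varepsilon$ be $\varepsilon^{-k/2}$ times the law under which

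$$
\theta\sim\mu,\qquad f\mid\theta\sim\mathcal N\Big(0,\ \tfrac{1-\varepsilon}{\varepsilon}P_\theta\Big).
$$

The conditional covariance annihilates the moment directions, so the MRs hold almost surely. This is the prior of Florens and Simoni (2016), transposed to (1.2).

**Lemma 2.1.** *For $\varepsilon\in(0,1)$,*

$$
m_{\Lambda_\varepsilon}(X)=e^{-\varepsilon|X|^2/2}\int_0^1e^{-(1-\varepsilon)Q_\theta(X)/2}\mu(\theta)\,d\theta,
$$

*and $n_{\Lambda_\varepsilon}$ is the same expression with a factor $\theta$ in the integrand.*

In particular $\delta_{\Lambda_\varepsilon}\to\delta$ pointwise as $\varepsilon\to0$.

### 2.2 Bayes regret

If $\Lambda$ is finite, then for every estimator $d$,

$$
\int r(d;\cdot)\,d\Lambda-\int r(\delta_\Lambda;\cdot)\,d\Lambda=(2\pi)^{-k}\int(d-\delta_\Lambda)^2m_\Lambda\,dX. \tag{2.2}
$$

Up to the constant $(2\pi)^{-k}$, the regret from using $\delta$ is therefore

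$$
\mathcal R(\Lambda):=\int\frac{\Delta_\Lambda^2}{m_\Lambda}\,dX,\qquad \Delta_\Lambda:=n_\Lambda-\delta\,m_\Lambda .
$$

## 3 Admissibility of the quasi-posterior mean

The first theorem gives the critical number of instruments.

**Theorem 3.1.** *Let Assumption 2.1 hold. The quasi-Bayes estimator $\delta$ is admissible if and only if $k\le7$.*

The second describes how much can be gained above this number.

**Theorem 3.2.** *Let Assumption 2.1 hold and let $k\ge8$.*

*(i) For every $a>7$ there are $c>0$ and an admissible estimator $\delta^*$ with values in $\Theta$ such that*

$$
r(\delta^*;\theta,\gamma)\le r(\delta;\theta,\gamma)-c\langle\gamma\rangle^{-a}\qquad\text{for all }(\theta,\gamma)\in\Theta\times\mathbb R^k. \tag{3.1}
$$

*(ii) If $a<7$, no estimator satisfies (3.1) with any $c>0$.*

**Remark 3.1.** The number seven has a simple heuristic origin. Under $\Lambda_\varepsilon$ the first stage has length $R\approx\varepsilon^{-1/2}$, and $\delta_{\Lambda_\varepsilon}-\delta$ is about $\varepsilon/2$ times the quasi-posterior covariance of $\theta$ and $Q_\theta$. This covariance is of order $R^{-1}$ when $\theta$ is within $R^{-1}$ of an endpoint of $\Theta$, and of smaller order elsewhere. The regret per unit of prior mass is thus of order $\varepsilon^2R^{-3}=\varepsilon^{7/2}$, while the total mass is $\varepsilon^{-k/2}$. The main work is to show that no other prior does substantially better.

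**Remark 3.2.** For every $k$ and $\varepsilon\in(0,1)$, replacing $Q_\theta$ by $(1-\varepsilon)Q_\theta$ in (1.1) gives an admissible estimator. Indeed, by Lemma 2.1 and (2.2) it is the unique Bayes rule for a finite measure. The inadmissibility arises only in the diffuse limit.

## 4 Analysis of the regret

### 4.1 Mixtures of degenerate Gaussian priors

Let $\nu$ be a probability measure with compact support in $(0,1/50]$. Put $\Lambda_\nu=\int\Lambda_\varepsilon\,d\nu(\varepsilon)$ and $H(t)=\int e^{-\varepsilon t/2}\,d\nu(\varepsilon)$.

**Proposition 4.1.** *For every $k\ge1$ there is $C$, independent of $\nu$, such that*

$$
\mathcal R(\Lambda_\nu)\le C\int_{\mathbb R^k}\frac{H'(|y|^2)^2}{H(|y|^2)}\,\langle y\rangle^{-3}\,dy .
$$

### 4.2 Arbitrary priors

The next result bounds the mass of any prior by its regret, up to a term of lower order at infinity.

**Proposition 4.2.** *Let $k\ge8$ and $7<a<8$. For every finitely supported $\Lambda$,*

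$$
\int\langle\gamma\rangle^{-a}\,d\Lambda\le C\,\mathcal R(\Lambda)+C\int\langle\gamma\rangle^{-a-1}\,d\Lambda .
$$

To remove the last term we need to know which priors reproduce $\delta$ exactly.

**Proposition 4.3.** *Let $k\ge2$. Let $\Lambda\neq0$ satisfy $\int\langle\gamma\rangle^{-a}d\Lambda<\infty$ for some $a$. If $\delta_\Lambda=\delta$, then $m_\Lambda$ is a constant multiple of $m$.*

Together these give an inequality of Hardy type, from which Theorem 3.2(i) follows by separation.

**Proposition 4.4.** *Let $k\ge8$ and $7<a<8$. For every finitely supported $\Lambda$,*

$$
\int\langle\gamma\rangle^{-a}\,d\Lambda\le C\,\mathcal R(\Lambda).
$$

## 5 Conclusions

In the linear IV limit experiment, the diffuse limit of the degenerate Gaussian prior preserves admissibility for up to seven instruments and loses it from eight on, whatever the covariance matrix. In particular, quasi-Bayes estimators are not admissible in general in weak GMM.

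The results have limits. The dominating estimator is not given in closed form, and Theorem 3.2(ii) shows that a uniform improvement must be small for strong instruments. The value seven uses the positivity of $\mu$ at the endpoints of $\Theta$. We do not determine the critical dimension for other priors, for vector parameters or for nonlinear moments, and we treat $\Omega$ as known.

## Appendix A. Preliminaries

We write $\asymp$ for two-sided bounds with constants uniform in $t,\theta\in[0,1]$. We have $|B_\theta\gamma|\asymp|\gamma|$, $Q_t(X)^{1/2}\asymp|A_tX|$ and $|P_tz|\asymp|B_t^Tz|$. Since $V_\theta^\perp=\operatorname{range}A_\theta^T$, (2.1) gives

$$
Q_t(x)^{1/2}\asymp|t-\theta||x|\quad(x\in V_\theta),\qquad |P_tz|\asymp|t-\theta||z|\quad(z\in V_\theta^\perp). \tag{A.1}
$$

In particular $V_t\cap V_\theta=\{0\}$ for $t\ne\theta$. Splitting $X$ along $V_\theta$ and $V_\theta^\perp$, and using the smoothness of $t\mapsto P_t$, we get

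$$
Q_t(X)^{1/2}+Q_\theta(X)^{1/2}\ge c|t-\theta||X|,\qquad \big|Q_t(X)^{1/2}-Q_\theta(X)^{1/2}\big|\le C|t-\theta||X|. \tag{A.2}
$$

Polynomial weights are moved across Gaussian kernels with the inequality $\langle x\rangle^b\le2^{|b|/2}\langle y\rangle^b\langle x-y\rangle^{|b|}$, which we use without further mention.

**Proof of Lemma 2.1.** For $f\in V_\theta$ we have $|X-f|^2=Q_\theta(X)+|P_\theta X-f|^2$. A Gaussian convolution on $V_\theta$ gives

$$
\varepsilon^{-k/2}\,\mathbf E\big[e^{-|P_\theta X-f|^2/2}\mid\theta\big]=e^{-\varepsilon|P_\theta X|^2/2}.
$$

Substitute $|P_\theta X|^2=|X|^2-Q_\theta(X)$ and integrate over $\theta$. ∎

**The differential system.** Suppose $\int\langle\gamma\rangle^{-a}d\Lambda<\infty$ for some $a$. The functions $m,n,m_\Lambda,n_\Lambda$ extend to entire functions on $\mathbb C^{2k}$, with $|X-f|^2$ read as $(X-f)^T(X-f)$. Let $D=\nabla+X$. For $f\in V_\theta$,

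$$
A_\theta De^{-|X-f|^2/2}=A_\theta f\,e^{-|X-f|^2/2}=0,\qquad A_\theta De^{-Q_\theta/2}=A_\theta P_\theta X\,e^{-Q_\theta/2}=0 .
$$

Because $A_\theta$ is affine in $\theta$, integration yields

$$
A_0Dm_\Lambda+\dot ADn_\Lambda=0,\qquad A_0Dm+\dot ADn=0 .
$$

Define

$$
W=m\,n_\Lambda-n\,m_\Lambda=m\Delta_\Lambda,\qquad G=m_\Lambda/m,\qquad F=n_\Lambda/n .
$$

Substitute first $(m_\Lambda,n_\Lambda)=(mG,\ nG+W/m)$ and then $(m_\Lambda,n_\Lambda)=(mF-W/n,\ nF)$. With $A_\delta=A_0+\delta(X)\dot A$, this gives

$$
m\,A_\delta\nabla G=-\dot A\,D(W/m)\qquad\text{where }m\ne0, \tag{A.3}
$$

$$
(mA_0+n\dot A)\nabla F=A_0\,D(W/n)\qquad\text{where }n\ne0. \tag{A.4}
$$

## Appendix B. Proof of Proposition 4.1

Let $\kappa=1/25$ and

$$
T(X)=\sup_{1-\kappa/2\le\rho\le1}\Big|\int_0^1(\theta-\delta)\,Q_\theta\,e^{-\rho Q_\theta/2}\mu\,d\theta\Big| .
$$

We have $\int(\theta-\delta)e^{-Q_\theta/2}\mu\,d\theta=0$ and $e^{-(1-\varepsilon)Q/2}-e^{-Q/2}=\frac12\int_{1-\varepsilon}^1Qe^{-\rho Q/2}d\rho$. Lemma 2.1 therefore gives

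$$
|\Delta_{\Lambda_\nu}|\le|H'(|X|^2)|\,T,\qquad m_{\Lambda_\nu}\ge H(|X|^2)\,m. \tag{B.1}
$$

It remains to bound $T^2/m$.

Fix $X$ and put $R=\langle X\rangle$. Let $\theta_0$ minimize $Q_\theta(X)$ over $[0,1]$, let $q$ be the minimum, and let $d_0=\min(\theta_0,1-\theta_0)$. By (A.2),

$$
Q_{\theta_0+t}\ge\max(q,\ ct^2|X|^2),\qquad Q_{\theta_0+t}^{1/2}\le q^{1/2}+C|t|R. \tag{B.2}
$$

Integrating over $|t|\le 1/R$, the second bound gives

$$
m\ge cR^{-1}e^{-(1+\kappa)q/2},\qquad \int_0^1e^{-Q_\theta/8}\,d\theta\ge cR^{-1}e^{-q/4}. \tag{B.3}
$$

Let $\Phi(Q)$ be either $e^{-Q/2}$ or $Qe^{-\rho Q/2}$ with $1-\kappa/2\le\rho\le1$. Then $|\Phi|+|\Phi'|\le Ce^{-(1-\kappa)Q/2}$. For $Q\ge\max(q,ct^2|X|^2)$ and $|t|\le1$, this is at most $Ce^{-(1-2\kappa)q/2}e^{-ct^2R^2}$. Hence

$$
\int\Phi(Q_\theta)\mu\,d\theta\le CR^{-1}e^{-(1-2\kappa)q/2}. \tag{B.4}
$$

If $d_0>0$, then $\partial_\theta Q_\theta=0$ at $\theta_0$. Since $|\partial_\theta^3Q_\theta|\le CR^2$, for $0\le t\le d_0$ we have

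$$
|Q_{\theta_0+t}-Q_{\theta_0-t}|\le CR^2t^3,\qquad|\mu(\theta_0+t)-\mu(\theta_0-t)|\le Ct .
$$

Pair $\theta_0+t$ with $\theta_0-t$ for $t\le d_0$, and bound the remaining range directly. This gives

$$
\begin{aligned}
\Big|\int(\theta-\theta_0)\Phi(Q_\theta)\mu\,d\theta\Big|
&\le Ce^{-(1-2\kappa)q/2}\Big[\int_0^\infty t(R^2t^3+t)e^{-ct^2R^2}dt+\int_{d_0}^\infty te^{-ct^2R^2}dt\Big]\\
&\le Cb\,e^{-(1-2\kappa)q/2},
\end{aligned}\tag{B.5}
$$

where $b=R^{-3}+R^{-2}e^{-cd_0^2R^2}$.

Taking $\Phi=e^{-Q/2}$ and using (B.3), we get $|\delta-\theta_0|\le CRb\,e^{3\kappa q/2}$. Then (B.4) and (B.5) give $T\le Cb\,e^{-(1-5\kappa)q/2}$. Therefore

$$
\frac{T^2}{m}\le CRb^2e^{-(1-11\kappa)q/2}\le C\big(R^{-5}+R^{-3}e^{-cd_0^2R^2}\big)e^{-q/4}.
$$

Apply (B.3) to the first term. For the second, apply (B.2) at the endpoint nearest to $\theta_0$. We obtain

$$
\frac{T^2}{m}\le C\langle X\rangle^{-3}\Big[\int_0^1e^{-cQ_\theta}\,d\theta+e^{-cQ_0}+e^{-cQ_1}\Big]. \tag{B.6}
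$$

The function $H$ is decreasing and log-convex, so $H'^2/H$ is nonincreasing. For each $\theta$ write $X=y+z$ with $y\in V_\theta$ and $z\in V_\theta^\perp$. Then $|X|\ge|y|$ and $Q_\theta(X)=|z|^2$. Insert (B.1) and (B.6) in the definition of $\mathcal R$ and integrate out $z$. ∎

## Appendix C. Proof of Proposition 4.2

Let $\Lambda$ be finitely supported and put $\eta=(a-7)/3$. For a point $(\theta,\gamma)$ write $x=B_\theta\gamma$ and $R=\langle\gamma\rangle$. Define the local mass, the local error and their combination by

$$
\mathcal M(x)=\int e^{-|x-f|^2/4}\,d\Lambda,\qquad \mathcal E(x)=\int_{Y\in\mathbb R^{2k},\,|Y-x|\le1}|\Delta_\Lambda(Y)|\,dY,
$$

$$
\mathcal K=\mathcal K(\theta,\gamma)=R^{3+\eta}\mathcal E(x)+R^{-2}\mathcal M(x).
$$

We shall bound derivatives of $G$ by $\mathcal K$ and then integrate. Throughout, $\zeta\in\mathbb C^{2k}$, and

$$
M(s)=\int_0^\infty e^{s\tau-\tau^2/2}\,d\tau,\qquad s\in\mathbb C .
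$$

### C.1 Local estimates

**Lemma C.1.** *Fix $L>0$.*

*(a) For $|\zeta|\le L$, at the point $x+\zeta$,*

$$
|m|\le C_LR^{-1},\qquad|n-\theta m|\le C_LR^{-2},\qquad|m_\Lambda|+|n_\Lambda|\le C_L\mathcal M(x).
$$

*(b) There is $L_0>0$ such that $|m(x+\zeta)|\ge cR^{-1}$ for $|\zeta|\le L_0$. Moreover $|\delta(x)-\theta|+|\nabla\delta(x)|\le CR^{-1}$.*

*(c) Let $\theta=0$ and $\gamma\ne0$. Put $\sigma=|(A_0A_0^T)^{-1/2}\gamma|$ and $u=A_0^T(A_0A_0^T)^{-1}\gamma/\sigma$, a unit vector in $V_0^\perp$. As $|\gamma|\to\infty$, uniformly in $|\zeta|\le L$,*

$$
\sigma\,m(x+\zeta)=\mu(0)e^{-Q_0(\zeta)/2}M(u^T\zeta)+o(1),\qquad \sigma^2n(x+\zeta)=\mu(0)e^{-Q_0(\zeta)/2}M'(u^T\zeta)+o(1).
$$

*Proof.* By (A.1),

$$
\operatorname{Re}Q_t(x+\zeta)\ge\tfrac12Q_t(x)-3L^2\ge c(t-\theta)^2R^2-C_L. \tag{C.1}
$$

This gives the first two bounds in (a). The third holds because the Gaussian kernel at $x+\zeta$ has modulus at most $\exp(-|x-f|^2/2+L|x-f|+L^2/2)$.

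For (b), (A.1) gives $m(x)\ge cR^{-1}$. By (a) and Cauchy's estimate, $|\nabla m|\le CR^{-1}$ on the unit ball about $x$, so the lower bound persists on a smaller ball. On that ball $|\delta-\theta|\le CR^{-1}$ by (a). Cauchy's estimate then bounds $\nabla\delta(x)$.

For (c), put $t=\tau/\sigma$. By (2.1), $A_t(x+\zeta)=A_0\zeta-\tau\gamma/\sigma+t\dot A\zeta$. Hence

$$
Q_t(x+\zeta)=Q_0(\zeta)-2\tau u^T\zeta+\tau^2+o(1),
$$

uniformly for bounded $\tau$. The tails in $\tau$ are controlled by (C.1). ∎

The next lemma carries smallness from real to complex points, at the cost of a factor $R^\eta$. The argument is a standard one for the stability of analytic continuation.

**Lemma C.2.** *For every $L\ge1$, we have $|W(x+\zeta)|\le C_LR^{-4}\mathcal K$ whenever $|\zeta|\le L$.*

*Proof.* There is $b=b(k,L)\ge2$ such that, for every $j\ge1$ and every polynomial $p$ on $\mathbb C^{2k}$ of degree less than $j$,

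$$
\sup_{|\zeta|\le L}|p(\zeta)|\le b^j\int_{Y\in\mathbb R^{2k},\,|Y|\le1}|p(Y)|\,dY .
$$

To see this, expand $p$ in products of Legendre polynomials on a cube inside the real unit ball. The number of terms is polynomial in $j$. Each coefficient is at most a polynomial in $j$ times the integral. Each basis element is at most $C_L^j$ on $|\zeta|\le L$.

Put $L_1=Lb^{1+5/\eta}$. By Lemma C.1(a), $|W(x+\zeta)|\le C_LR^{-1}\mathcal M(x)$ for $|\zeta|\le L_1$. Let $p$ be the Taylor polynomial of $\zeta\mapsto W(x+\zeta)$ of degree less than $j$. Cauchy's estimate on complex lines gives

$$
|W(x+\zeta)-p(\zeta)|\le C_LR^{-1}\mathcal M(x)\,(L/L_1)^j\qquad(|\zeta|\le L).
$$

Since $W=m\Delta_\Lambda$, the integral of $|W|$ over the real unit ball about $x$ is at most $CR^{-1}\mathcal E(x)$. Consequently,

$$
\sup_{|\zeta|\le L}|W(x+\zeta)|\le C_LR^{-1}\big(b^j\mathcal E(x)+b^{-5j/\eta}\mathcal M(x)\big).
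$$

Take the smallest $j\ge1$ with $b^j\ge R^\eta$. ∎

### C.2 Two derivative bounds

Put $g(\theta,\gamma)=G(B_\theta\gamma)>0$. By Lemma C.1 and Cauchy's estimate,

$$
|G(x)|+|\nabla G(x)|\le CR\,\mathcal M(x). \tag{C.2}
$$

On any bounded set of $\gamma$ this is at most $C\mathcal K$. In the next two lemmas we may therefore assume that $R$ is large.

**Lemma C.3.** *There is a smooth vector field $v(\theta,\gamma)\in\mathbb R^k$ with $|v|\le CR$ and $|\operatorname{div}_\gamma v|\le C$ such that*

$$
|\partial_\theta g-v^T\nabla_\gamma g|\le C\mathcal K(\theta,\gamma).
$$

*Proof.* The two blocks of $[B_\theta,A_\theta^T]$ have full column rank and orthogonal ranges. By Lemma C.1(b), for large $R$ the matrix $[B_\theta,A_{\delta(x)}^T]$ thus has a uniformly bounded inverse. Define $v$ and $\bar v$ by

$$
\dot B\gamma=B_\theta v+A_{\delta(x)}^T\bar v .
$$

Then $|v|+|\bar v|\le CR$, and $|\nabla_\gamma v|\le C(1+R|\nabla\delta(x)|)\le C$. Also

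$$
\partial_\theta g-v^T\nabla_\gamma g=\bar v^TA_\delta\nabla G(x).
$$

By Lemmas C.1(b) and C.2, $|W/m|\le CR^{-3}\mathcal K$ on the ball of radius $L_0$ about $x$. Hence $|D(W/m)(x)|\le CR^{-2}\mathcal K$, and (A.3) gives $|A_\delta\nabla G(x)|\le CR^{-1}\mathcal K$. This proves the bound for large $R$. Finally, multiply $v$ by a smooth cutoff in $\gamma$ that vanishes on a large ball and equals one outside a larger one. ∎

At the endpoint $\theta=0$, the whole gradient in $\gamma$ is controlled. This is the central step.

**Lemma C.4.** $|\nabla_\gamma g(0,\gamma)|\le C\mathcal K(0,\gamma)$.

*Proof. Step 1: a complex zero.* The function $M$ is entire of order at most two, and $M(s)\sim1/|s|$ as $s\to-\infty$ along the real axis. It is therefore not the exponential of a polynomial. By Hadamard's theorem it has a zero $s_*$. Since $M'(s)=1+sM(s)$, we have $M'(0)=M'(s_*)=1$.

Join $0$ to $s_*$ by a polygonal path that avoids the zeros of $M'$. Let $S$ be the open neighbourhood of this path of a small radius, chosen so that $M'\ne0$ on $\bar S$ and $M\ne0$ on $\partial S$. Any two points of $\bar S$ are joined in $\bar S$ by a path of length at most $C$.

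*Step 2: the system near the zero.* Let $x=B_0\gamma$ and let $u$ be as in Lemma C.1(c). For $j=0,\dots,4$ put

$$
U_j=\{x+y+su:\ y\in V_0+iV_0,\ |y|\le j,\ s\in\bar S\}.
$$

For $\zeta=y+su$ we have $u^T\zeta=s$ and $Q_0(\zeta)=s^2$. As $\sigma\asymp R$, Lemma C.1(c) gives the following for large $R$.

1. $|n|\ge cR^{-2}$ on a complex neighbourhood of $U_4$ of fixed width.
2. $|m/n|\ge cR$ at the points of $U_4$ with $s\in\partial S$.
3. For each $|y|\le4$, the function $s\mapsto m(x+y+su)$ has a zero in $S$.

Item 3 follows from the minimum modulus principle, since $\sigma m$ tends to zero at $s_*$ and stays away from zero on $\partial S$.

By item 1, $F$ is holomorphic near $U_4$. Lemma C.1(a) and Cauchy's estimate give

$$
|\nabla F|\le CR^2\mathcal M(x)\le CR^4\mathcal K\qquad\text{on }U_4. \tag{C.3}
$$

By Lemma C.2, $|W/n|\le CR^{-2}\mathcal K$ near $U_4$. On $U_4$ the vector $A_0X=sA_0u$ is bounded, so $|A_0D(W/n)|\le CR^{-2}\mathcal K$ there. Dividing (A.4) by $n$, we obtain

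$$
\Big|\Big(\frac mnA_0+\dot A\Big)\nabla F\Big|\le C\mathcal K\qquad\text{on }U_4. \tag{C.4}
$$

*Step 3: iteration.* Write $\nabla F=p+p^\perp$ with $p=P_0\nabla F$, and let $p_j=\sup_{U_j}|p|$. We have $A_0p=0$ and $|A_0p^\perp|\ge c|p^\perp|$. By (2.1) we also have $|\dot Ap|\ge c|p|$.

Let $1\le j\le4$. At points of $U_j$ with $s\in\partial S$, item 2 and (C.4) give $(cR-C)|p^\perp|\le C(p_j+\mathcal K)$. By the maximum principle in $s$,

$$
|p^\perp|\le CR^{-1}(p_j+\mathcal K)\qquad\text{on all of }U_j. \tag{C.5}
$$

At the zero of $m$ given by item 3, (C.4) reads $|\dot A(p+p^\perp)|\le C\mathcal K$. At that point, therefore,

$$
|p|\le C(R^{-1}p_j+\mathcal K).
$$

By the symmetry of second derivatives, $\partial_sp$ is the gradient in $y$ of $u^T\nabla F=u^Tp^\perp$. Hence (C.5) and Cauchy's estimate in $y$ give $|\partial_sp|\le CR^{-1}(p_j+\mathcal K)$ on $U_{j-1}$. Integrating in $s$ from the zero, we find

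$$
p_{j-1}\le C(R^{-1}p_j+\mathcal K).
$$

Four applications, starting from (C.3), give $p_0\le C\mathcal K$. Since $x\in U_0$, this shows that $|P_0\nabla F(x)|\le C\mathcal K$.

*Step 4: from $F$ to $G$.* We have $F-G=W/(mn)$. On a complex ball of fixed radius about $x$, this is at most $CR^{-1}\mathcal K$ in modulus. Hence $|P_0\nabla G(x)|\le C\mathcal K$. Finally, $\nabla_\gamma g(0,\gamma)=B_0^TP_0\nabla G(x)$. ∎

### C.3 Integration

Define

$$
J(\theta)=\int_{\mathbb R^k}\langle\gamma\rangle^{-a}g(\theta,\gamma)\,d\gamma,\qquad \|\Lambda\|=\int\Big[\langle\gamma\rangle^{-a}+\langle\gamma\rangle^{1-a}e^{-Q_0(f)/2}\Big]d\Lambda .
$$

Since $\Lambda$ is finitely supported, (C.2) shows that $g$ and its first derivatives have Gaussian decay in $\gamma$. This justifies the differentiation and the integrations by parts below.

*Lower bound for $J$.* By Lemma C.1(a), $g(\theta,\gamma)\ge c\langle\gamma\rangle m_\Lambda(B_\theta\gamma)$. Consider a unit atom at $(\bar\theta,\bar\gamma)$, with mean $\bar f$.

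The region $\{|\theta-\bar\theta|\le\langle\bar\gamma\rangle^{-1},\ |\gamma-\bar\gamma|\le1\}$ has measure at least $c\langle\bar\gamma\rangle^{-1}$, and on it $|B_\theta\gamma-\bar f|\le C$. So the atom contributes at least $c\langle\bar\gamma\rangle^{-a}$ to $\int_0^1J$. From the region $\{|B_0\gamma-P_0\bar f|\le1\}$, it contributes at least $c\langle\bar\gamma\rangle^{1-a}e^{-Q_0(\bar f)/2}$ to $J(0)$. Thus

$$
\|\Lambda\|\le CJ(0)+C\int_0^1J(\theta)\,d\theta. \tag{C.6}
$$

*Upper bound for $J$.* We have $\operatorname{div}(\gamma\langle\gamma\rangle^{-a})\ge(k-a)\langle\gamma\rangle^{-a}$, and $k>a$. Integration by parts and Lemma C.4 give

$$
(k-a)J(0)\le-\int\langle\gamma\rangle^{-a}\gamma^T\nabla_\gamma g(0,\gamma)\,d\gamma\le C\int\langle\gamma\rangle^{1-a}\mathcal K(0,\gamma)\,d\gamma .
$$

For the field $v$ of Lemma C.3, $|\operatorname{div}_\gamma(\langle\gamma\rangle^{-a}v)|\le C\langle\gamma\rangle^{-a}$. Another integration by parts gives

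$$
J'(\theta)\le CJ(\theta)+C\int\langle\gamma\rangle^{-a}\mathcal K(\theta,\gamma)\,d\gamma .
$$

By Gronwall's inequality and (C.6),

$$
\|\Lambda\|\le C\int\langle\gamma\rangle^{1-a}\mathcal K(0,\gamma)\,d\gamma+C\int_0^1\!\!\int\langle\gamma\rangle^{-a}\mathcal K(\theta,\gamma)\,d\gamma\,d\theta .
$$

Insert the definition of $\mathcal K$ and use Fubini's theorem:

$$
\|\Lambda\|\le C\int_{Q_0(Y)\le1}\langle Y\rangle^{4-a+\eta}|\Delta_\Lambda|\,dY+C\int\langle Y\rangle^{3-a+\eta}|\Delta_\Lambda|\,dY+C\int\langle\gamma\rangle^{-a-1}d\Lambda. \tag{C.7}
$$

*Comparison with the regret.* Since $a=7+3\eta$, we have $2(4-a+\eta)=1-a-\eta$ and $2(3-a+\eta)\le-a$. By the Cauchy–Schwarz inequality, the first two terms of (C.7) are at most

$$
C\,\mathcal R(\Lambda)^{1/2}\Big[\int_{Q_0(Y)\le1}\langle Y\rangle^{1-a-\eta}m_\Lambda\,dY+\int\langle Y\rangle^{-a}m_\Lambda\,dY\Big]^{1/2}.
$$

The second integral in brackets is at most $C\|\Lambda\|$. In the first, $|Y-f|\ge Q_0(f)^{1/2}-1$, so

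$$
e^{-|Y-f|^2/2}\le Ce^{-\eta|Y-f|^2/4}\,e^{-(1-\eta)Q_0(f)/2}.
$$

That integral is therefore at most

$$
C\int\langle\gamma\rangle^{1-a-\eta}e^{-(1-\eta)Q_0(f)/2}\,d\Lambda=C\int\Big(\langle\gamma\rangle^{1-a}e^{-Q_0(f)/2}\Big)^{1-\eta}\Big(\langle\gamma\rangle^{-a}\Big)^{\eta}d\Lambda\le C\|\Lambda\|.
$$

We conclude that

$$
\|\Lambda\|\le C\,\mathcal R(\Lambda)^{1/2}\|\Lambda\|^{1/2}+C\int\langle\gamma\rangle^{-a-1}d\Lambda .
$$

As $\|\Lambda\|$ is finite, the factor $\|\Lambda\|^{1/2}$ can be absorbed on the left. This proves Proposition 4.2. ∎

## Appendix D. Proofs of Propositions 4.3 and 4.4

**Proof of Proposition 4.3.** Here $W\equiv0$. By (A.3), the real-analytic function $G$ satisfies

$$
\nabla G(X)\in V_{\delta(X)}\qquad\text{for all }X\in\mathbb R^{2k}. \tag{D.1}
$$

Suppose that $G$ is not constant. The set $O$ on which $\nabla G\ne0$ and the Hessian $\nabla^2G$ has its maximal rank is then open and dense.

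Let $c_1\le C_1$ be the constants in the second relation of (A.1), and put $\kappa=c_1/(2C_1)\le1/2$. By Lemma C.1(b), whose proof holds for every $k$, $\delta(B_0\gamma)\to0$ as $|\gamma|\to\infty$. We can therefore fix $X\in O$ with $\beta:=\delta(X)<\kappa$.

By (D.1) and (2.1), $\nabla G=B_\delta w$ with $w=-\dot A\nabla G$. Differentiating shows that the range of $\nabla^2G(X)$ lies in $V_\beta+\mathbb R\dot Bw(X)$. This space has dimension at most $k+1<2k$. Choose a unit vector $z$ orthogonal to it. Then $z\in V_\beta^\perp$, and $\nabla^2G(X)z=0$ by symmetry.

We claim that $\nabla G(X+sz)=\nabla G(X)$ for all real $s$. This is a classical property of gradient maps (see Hartman and Nirenberg, 1959), and we recall the argument. By the constant rank theorem, $\nabla G$ maps a neighbourhood of $X$ onto a manifold, and its fibres are manifolds. At each point $Y$ of the fibre through $X$, the tangent space of the fibre is $\ker\nabla^2G(Y)$. By symmetry, this is the normal space of the image at $\nabla G(X)$, which does not depend on $Y$. The fibre is thus locally the affine space $X+\ker\nabla^2G(X)$. The claim holds for small $s$, and by analyticity for all $s$.

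The nonzero vector $\nabla G(X)$ belongs to only one of the spaces $V_t$. Hence (D.1) gives

$$
\delta(X+sz)=\beta\qquad\text{for all }s. \tag{D.2}
$$

On the other hand, $Q_t(X+sz)=s^2(1-|P_tz|^2)+O(s)$ as $s\to\infty$, uniformly in $t$. The quasi-posterior therefore concentrates on the maximizers of $|P_tz|$ over $[0,1]$. By (A.1), any maximizer satisfies

$$
C_1|t-\beta|\ge|P_tz|\ge|P_1z|\ge c_1/2,
$$

so $|t-\beta|\ge\kappa$. As $t\ge0>\beta-\kappa$, it follows that $t\ge\beta+\kappa$. Thus $\liminf_{s\to\infty}\delta(X+sz)\ge\beta+\kappa$, which contradicts (D.2). ∎

**Proof of Proposition 4.4.** We use the compactness–uniqueness argument familiar from a priori estimates for differential equations. If the inequality fails, there are finitely supported $\Lambda_j$ with

$$
\int\langle\gamma\rangle^{-a}d\Lambda_j=1,\qquad\mathcal R(\Lambda_j)\to0 .
$$

Along a subsequence, $\Lambda_j$ converges vaguely to a measure $\Lambda$ with $\int\langle\gamma\rangle^{-a}d\Lambda\le1$. Integrals of continuous functions that are $o(\langle\gamma\rangle^{-a})$ converge as well. By Proposition 4.2, $\int\langle\gamma\rangle^{-a-1}d\Lambda>0$, so $\Lambda\ne0$.

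Also $m_{\Lambda_j}\to m_\Lambda$ and $n_{\Lambda_j}\to n_\Lambda$ pointwise. Fatou's lemma gives $\Delta_\Lambda=0$ almost everywhere, and hence everywhere by continuity. By Proposition 4.3, $m_\Lambda=cm$ with $c>0$.

Now $\int\langle X\rangle^{-a}m_\Lambda\,dX\le C\int\langle\gamma\rangle^{-a}d\Lambda<\infty$. But splitting $X$ along $V_\theta$ and $V_\theta^\perp$ gives

$$
\int\langle X\rangle^{-a}m\,dX\ge c\int_{\mathbb R^k}\langle y\rangle^{-a}\,dy=\infty,
$$

since $a<k$. This is a contradiction. ∎

## Appendix E. Proofs of the theorems

**Proof of Theorem 3.2(i).** It suffices to treat $7<a<8$. Let $\mathcal D$ be the set of estimators with values in $[0,1]$. It is a convex and weakly compact subset of $L^2(\mathcal N(0,I_{2k}))$. Each map $d\mapsto r(d;\theta,\gamma)$ is convex. It is norm continuous on $\mathcal D$, because Gaussian likelihood ratios are square integrable. It is therefore weakly lower semicontinuous.

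Let $C$ be the constant in Proposition 4.4, and put

$$
c=(2\pi)^{-k}/C,\qquad\bar r(\theta,\gamma)=r(\delta;\theta,\gamma)-c\langle\gamma\rangle^{-a}.
$$

Fix finitely many parameter points. The vectors that are coordinatewise at least the risk vector of some $d\in\mathcal D$ at these points form a closed convex set. Suppose that the vector of values of $\bar r$ is not in this set. Strict separation then gives a nonzero measure $\Lambda\geq0$ on these points with

$$
\int r(\delta_\Lambda;\cdot)\,d\Lambda>\int\bar r\,d\Lambda .
$$

By (2.2), this says that $(2\pi)^{-k}\mathcal R(\Lambda)<c\int\langle\gamma\rangle^{-a}d\Lambda$, contrary to Proposition 4.4.

The weakly closed sets $\{d\in\mathcal D:r(d;\theta,\gamma)\le\bar r(\theta,\gamma)\}$ thus have the finite intersection property. Their intersection $\mathcal D^*$ is nonempty, closed and convex, and its elements satisfy (3.1).

To select an admissible element we use a projection, as in Andrews and Mikusheva (2026, Theorem 3). Let $\delta^*$ be the unique element of $\mathcal D^*$ of smallest norm. The squared norm is $r(\cdot\,;0,0)$. If $d$ has risk everywhere at most that of $\delta^*$, its truncation to $[0,1]$ lies in $\mathcal D^*$ and has no larger norm. The truncation therefore equals $\delta^*$ almost everywhere. Since truncation never increases risk, $d$ is nowhere strictly better than $\delta^*$. ∎

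**Proof of Theorem 3.2(ii).** Suppose that (3.1) holds for some $a<7$. We may assume $a\ge0$. Integrate (3.1) against $\Lambda_\varepsilon$ with $\varepsilon\le1/50$. By (2.2) and Proposition 4.1, with $\nu$ the point mass at $\varepsilon$,

$$
c\,\varepsilon^{(a-k)/2}\le\int\langle\gamma\rangle^{-a}d\Lambda_\varepsilon\le C\,\mathcal R(\Lambda_\varepsilon)\le C\varepsilon^2\int_{\mathbb R^k}e^{-\varepsilon|y|^2/2}|y|^{-3}\,dy\le C\varepsilon^{(7-k)/2}.
$$

This is impossible as $\varepsilon\to0$. ∎

**Proof of Theorem 3.1.** For $k\ge8$, inadmissibility follows from Theorem 3.2(i). Let $k\le7$. We use Blyth's method with the usual logarithmic cutoff for a critical dimension.

For $N\ge2$, let $\varepsilon_1,\varepsilon_2$ be independent with density $1/(\varepsilon\log N)$ on $[1/(100N),\,1/100]$. Let $\nu_N$ be the law of $\varepsilon_1+\varepsilon_2$. Then $H=\Psi^2$ with $\Psi(t)=\mathbf Ee^{-\varepsilon_1t/2}$, and

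$$
|\Psi'(t)|=\frac1{2\log N}\int_{1/(100N)}^{1/100}e^{-\varepsilon t/2}\,d\varepsilon\le\frac{C\,e^{-t/(200N)}}{(1+t)\log N}.
$$

Since $H'^2/H=4\Psi'^2$, Proposition 4.1 gives

$$
\mathcal R(\Lambda_{\nu_N})\le\frac C{(\log N)^2}\int_{\mathbb R^k}\langle y\rangle^{-7}e^{-|y|^2/(100N)}\,dy\le\frac C{\log N}.
$$

Let $d$ have risk everywhere at most that of $\delta$, and write $\Lambda=\Lambda_{\nu_N}$. By (2.2), $\int(d-\delta_\Lambda)^2m_\Lambda\,dX\le\mathcal R(\Lambda)$. By (B.1), $m_\Lambda\ge e^{-|X|^2/100}m$. Hence

$$
\int(d-\delta)^2e^{-|X|^2/100}m\,dX\le4\,\mathcal R(\Lambda_{\nu_N})\longrightarrow0\qquad(N\to\infty).
$$

Thus $d=\delta$ almost everywhere, and $\delta$ is admissible. ∎

## References

Andrews, I. and A. Mikusheva (2022). Optimal decision rules for weak GMM. *Econometrica* 90, 715–748.

Andrews, I. and A. Mikusheva (2024). GMM is inadmissible under weak identification. arXiv:2204.12462. Later retitled *GMM is inadmissible under bounded identification strength*.

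Andrews, I. and A. Mikusheva (2026). AI in econometric theory: an example. Includes the note *Two-stage least squares is inadmissible with weak instruments*. arXiv:2610.35831.

Berger, J. O. (1976a). Inadmissibility results for generalized Bayes estimators of coordinates of a location vector. *Annals of Statistics* 4, 302–333.

Berger, J. O. (1976b). Admissibility results for generalized Bayes estimators of coordinates of a location vector. *Annals of Statistics* 4, 334–356.

Berger, J. O., L. M. Berliner and A. Zaman (1982). General admissibility and inadmissibility results for estimation in a control problem. *Annals of Statistics* 10, 838–856.

Blyth, C. R. (1951). On minimax statistical decision procedures and their admissibility. *Annals of Mathematical Statistics* 22, 22–42.

Brown, L. D. (1971). Admissible estimators, recurrent diffusions, and insoluble boundary value problems. *Annals of Mathematical Statistics* 42, 855–903.

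Chamberlain, G. (2007). Decision theory applied to an instrumental variables model. *Econometrica* 75, 609–652.

Chernozhukov, V. and H. Hong (2003). An MCMC approach to classical estimation. *Journal of Econometrics* 115, 293–346.

Florens, J.-P. and A. Simoni (2016). Gaussian processes and Bayesian moment estimation. arXiv preprint. Published in *Journal of Business & Economic Statistics* 39 (2021), 482–492.

Hartman, P. and L. Nirenberg (1959). On spherical image maps whose Jacobians do not change sign. *American Journal of Mathematics* 81, 901–920.

Kim, J.-Y. (2002). Limited information likelihood and Bayesian analysis. *Journal of Econometrics* 107, 175–193.

Stein, C. (1955). A necessary and sufficient condition for admissibility. *Annals of Mathematical Statistics* 26, 518–522.
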